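# Finite Rate Feedback for CDMA Signature Optimization and MIMO Beamforming: Optimal Performance to Order 1/n

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the selection of a CDMA signature or a MIMO beamforming vector of length $n$ from a codebook of size $2^{rn}$. Dai, Liu and Rider found the limit of the optimal average performance as the system grows with constant ratios. We determine this performance up to an error $o(1/n)$, at all rates outside a shrinking window around one critical rate. Below the critical rate the leading correction has order $(\log n)/n$. Above it, the correction has order $n^{-2/3}$ and is proportional to the Tracy–Widom mean.

The usual sphere covering converse is too weak for this precision. We replace it by a comparison in distribution, which shows that no codebook outperforms the random isotropic codebook by more than $O((\log n/n)^{3/2})$.

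## I. Introduction

A receiver that knows the channel, or the signatures of the interfering users, can help its transmitter by naming a good direction in which to transmit. With $R_{\rm fb}$ bits of feedback it can only name one of $2^{R_{\rm fb}}$ vectors agreed in advance. How well can the best codebook perform, and how much better is it than one drawn at random?

Dai, Liu and Rider [1] answered both questions to first order, following work of Santipach and Honig [2]; see also [3]. When the dimensions and $R_{\rm fb}$ grow proportionally, the optimal and random codebooks have the same explicit limit. To our knowledge, no further term of the optimal performance has been found. The converse in [1] is a union bound, which is tight only if the regions where different codewords perform well are disjoint. It differs from the random codebook at order $1/n$. The same gap separates the known bounds for quantizing a line in $\mathbb C^n$ [4].

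We close this gap and compute the expansion through order $1/n$. The closest earlier converse is due to Hoehner and Kur [5]. They use Šidák's inequality to show that $e^{o(\sqrt n)}$ antipodal caps of total measure one cover asymptotically no more of a sphere than random caps do. Their global Gaussian approximation does not reach exponential codebooks. Ours is local: we apply a small random rotation, under which the scores of all codewords are nearly jointly Gaussian.

We then use a one-sided form of Šidák's inequality. It is closely related to the centered correlation inequality of Nakamura and Tsuji [6] and the tilting argument of Mulgund [7], and we claim no novelty for it. The two regimes in our analysis of random codebooks parallel those of spherical integrals [8] and the spherical spin glass [9].

Sections II and III give the model and the tools. Section IV states the main result, Theorem 1, and derives it from a random codebook version, Theorem 2, and a bound for arbitrary codebooks, Theorem 3. The appendices prove the supporting estimates.

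## II. System Model

Throughout, $\mathbf H\in\mathbb C^{n\times m}$ has i.i.d. $\mathcal{CN}(0,1)$ entries. A codebook $\mathcal B$ consists of $M=2^{R_{\rm fb}}$ unit vectors in $\mathbb C^n$, where $M$ may be any positive integer.

### A. CDMA Signature Optimization

Let the columns of $\mathbf H/\sqrt n$ be the interfering signatures. A user with signature $\mathbf v$ and a matched filter sees interference $\frac1n\mathbf v^\dagger\mathbf H\mathbf H^\dagger\mathbf v$. The receiver minimizes this over $\mathcal B$.

### B. MIMO Beamforming Vector Selection

Let $\mathbf H^\dagger$ be the channel from $n$ transmit antennas to $m$ receive antennas. The same quadratic form is now the normalized received power, and the receiver maximizes it over $\mathcal B$.

### C. Unified Formulation

As in [1], put
$$c_{\min,n}=\inf_{\mathcal B}\mathrm E\min_{\mathbf v\in\mathcal B}\tfrac1n\mathbf v^\dagger\mathbf H\mathbf H^\dagger\mathbf v,\qquad c_{\max,n}=\sup_{\mathcal B}\mathrm E\max_{\mathbf v\in\mathcal B}\tfrac1n\mathbf v^\dagger\mathbf H\mathbf H^\dagger\mathbf v .$$
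We treat both at once. Set $s=-1$ and $c_n=c_{\min,n}$ for CDMA, and $s=+1$ and $c_n=c_{\max,n}$ for MIMO. Let $c_{n,\rm rand}$ be the corresponding average for a codebook $\mathcal B_{\rm rand}$ of $M$ independent isotropic vectors.

The symbols $\beta=n/m$ and $r=R_{\rm fb}/n$ denote the exact ratios. We assume that both have positive finite limits as $n\to\infty$. Positive constants $c,C$ may change from line to line, $\|\cdot\|_p$ is the $L^p$ norm, and $\gamma$ is Euler's constant. An event is *likely* if its probability is $1-O(n^{-c})$. We fix $0<\varepsilon<1/10$.

## III. Preliminaries

### A. Asymptotic Random Matrix Theory

Let $\mathbf A=\frac1m\mathbf H\mathbf H^\dagger$. Order its eigenvalues $\boldsymbol\lambda$ so that $s\lambda_1\ge\dots\ge s\lambda_n$. Put $b=s\sqrt\beta$ and, if $b>-1$,
$$\lambda_*=(1+b)^2,\qquad \sigma=|b|(1+b)^{4/3},\qquad \delta=\sigma n^{-2/3},\qquad r_*=\frac{b-\log(1+b)}{\beta\log2}.$$
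If $b\le-1$, put $r_*=\infty$. The edge is *soft* if $\lim b>-1$.

Let $\mu$ be the Marchenko–Pastur law of ratio $\beta$, and define
$$G(\zeta)=\int\frac{d\mu(\lambda)}{\zeta-\lambda},\qquad J(\zeta)=\int\log|\zeta-\lambda|\,d\mu(\lambda).$$
Then $G$ is the solution of
$$\beta\zeta G^2-(\zeta+\beta-1)G+1=0\tag{1}$$
that behaves like $1/\zeta$ at infinity. For $x>0$ with $0<|x-1|<\sqrt\beta$, set
$$z=x+\frac{\beta x}{x-1},\qquad \alpha=\frac1{z-x},\qquad \Delta=1-\frac{(x-1)^2}\beta.\tag{2}$$
Substitution in (1) and differentiation in $x$, with the branch and the constant fixed by $x\to1$, give
$$G(z)=\alpha,\qquad G'(z)=-\frac{\alpha^2}\Delta,\qquad J(z)=\log|z-x|+\frac{x-1-\log x}\beta.\tag{3}$$
At a soft edge, $z-\lambda_*=(x-1-b)^2/(x-1)$. Expanding about $x=1+b$ gives
$$G(\lambda_*)=\frac1{b(1+b)},\qquad J(\lambda_*)=\log|b(1+b)|+r_*\log2,\tag{4}$$
and, for small $\zeta\notin(-\infty,0)$,
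$$G(\lambda_*+s\zeta)=G(\lambda_*)-s\sigma^{-3/2}\sqrt\zeta+O(|\zeta|).\tag{5}$$

**Proposition 1** ([10]). *At a soft edge, put $a_j=s(\lambda_j-\lambda_*)/\delta$. For each fixed $k$, $(a_1,\dots,a_k)$ converges in law to the $k$ largest points $\mathsf a_1>\dots>\mathsf a_k$ of the determinantal process with the Airy kernel.*

The ordered nonzero eigenvalues have density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^{|m-n|}e^{-m\lambda_i}$, which is log-concave. We use two standard facts about such laws [11], [12].

* Linear images of a log-concave vector are log-concave. A convex function of such a vector has a log-concave distribution function.
* Log-concave densities on $\mathbb R$ that converge weakly to a density have a common bound $Ce^{-c|t|}$. They converge uniformly if the limit density is continuous.

Write $d_j=a_1-a_j$. At a soft edge it follows that $a_1$ and $\log d_2$ have uniformly exponential tails, and that $\mathrm Ea_1\to\mathrm E\mathsf a_1\approx-1.771$. Log-concavity also lets us discard unlikely spectra.

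**Lemma 1.** *Let $X$ be a convex function of $\boldsymbol\lambda$ with $X=X'+o(1)$ uniformly on a likely event. If $\|X'\|_p+\|X^+\|_p=O(\log n)$ for some $p>1$, then $\mathrm EX=\mathrm EX'+o(1)$.*

*Proof.* For a suitable $B=O(\log n)$ we have $\Pr(X\le B)\ge3/4$ and $\Pr(X\le-B)\le1/4$. Log-concavity gives $\Pr(X\le-(2k+1)B)\le3^{-k}$, so $\|X\|_p=O(\log n)$. Apply Hölder's inequality to $X-X'$ off the likely event. ∎

Define
$$h(\zeta)=\log|\det(\zeta-\mathbf A)|-nJ(\zeta),\qquad \Xi(\zeta)=\operatorname{tr}(\zeta-\mathbf A)^{-1}-nG(\zeta),$$
so that $|\nabla h|=|\Xi|$. The next two propositions are proved in Appendices A and B.

**Proposition 2.** *Let $\eta=|\operatorname{Im}\zeta|>0$. Then $\|\Xi(\zeta)\|_2\le4/\eta$. If $\eta\le1$ and $\operatorname{Re}\zeta$ is bounded, then*
$$\|h(\zeta)\|_2\le C\log(2/\eta),\qquad |\mathrm Eh(\zeta)|\le C/(n\eta^{3/2}).$$

**Proposition 3.** *The limit*
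$$C_{\rm Ai}=\lim_{L\to\infty}\mathrm E\Big[\tfrac23\operatorname{Re}(\mathsf a_1+iL)^{3/2}+\log L+\tfrac12\sum_{j\ge2}\log\Big(1+\frac{L^2}{(\mathsf a_1-\mathsf a_j)^2}\Big)\Big]$$
*exists and is finite. At a soft edge, put $g_j=|\lambda_1-\lambda_j|$ and*
$$D_n=nJ(\lambda_*)+nG(\lambda_*)(\lambda_1-\lambda_*)-\log\delta-\sum_{j\ge2}\log g_j .$$

1. *$\mathrm ED_n\to C_{\rm Ai}$, and $\|D_n\|_p=O(\log n)$ for $1\le p<2$.*
2. *It is likely that $\big|\frac1n\sum_{j\ge2}g_j^{-1}-|G(\lambda_*)|\big|\le n^{-1/3+\varepsilon/2}$ and $\frac1{n^2}\sum_{j\ge2}g_j^{-2}\le n^{-2/3+\varepsilon}$.*

### B. Isotropic Distribution

For isotropic $\mathbf v$, the vector $(|v_j|^2)_j$ is uniform on the simplex. It has the law of $(Y_j/\sum_iY_i)_j$, where the $Y_j$ are i.i.d. standard exponentials. Fix a spectrum with spread $\rho=|\lambda_1-\lambda_n|>0$, and put
$$p(y)=\Pr\Big(s\sum_j\lambda_j|v_j|^2>sy\Big).$$
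By the Brunn–Minkowski inequality, $p^{1/(n-1)}$ is concave on $\{y:sy\le s\lambda_1\}$. For $0\le u\le1$, define $q(u)$ between $\lambda_1$ and $\lambda_n$ by $p(q(u))=u^{n-1}$. Then $sq$ is concave and decreasing.

Let $T$ be the value of $\mathbf v^\dagger\mathbf A\mathbf v$ selected from $\mathcal B_{\rm rand}$. Then $T=q(V)$, where $V^{n-1}$ is the minimum of $M$ independent uniform variables. Put $u_M=M^{-1/(n-1)}$ and $\xi=\log(MV^{n-1})$. This explicit law gives
$$\Pr(|\xi|>t)\le2e^{-t},\qquad \mathrm E\xi\to-\gamma,\qquad \mathrm EV=u_M\big(1-\gamma/n+O(n^{-2})\big).\tag{6}$$
Since $u_M\le1-c$, concavity gives
$$|T-q(u_M)|\le\frac{\rho\,|V-u_M|}{1-u_M}\le\frac{C\rho|\xi|}n.\tag{7}$$
Finally, let $f(\boldsymbol\lambda)=\mathrm E[T\mid\boldsymbol\lambda]$, so that $c_{n,\rm rand}=\mathrm Ef/\beta$. The function $sf$ is convex, being an average of maxima of linear functions.

## IV. Main Results

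Define $x=x_r$, with $s(x-1)>0$, by
$$\begin{cases}x-1-\log x=\beta r\log2&\text{if } r\le r_*,\\ x=\lambda_*-b(1+b)2^{r_*-r}&\text{if } r>r_*.\end{cases}\tag{8}$$
The main theorem of [1], with its corollary, states that $c_n=x/\beta+o(1)$. We sharpen it as follows.

**Theorem 1.** *The following hold for both $c_n=c_{\min,n}$ and $c_n=c_{\max,n}$.*

1. *If $r\le r_*-n^{-1/3+\varepsilon}$, then*
$$c_n=\frac x\beta+\frac{x}{(x-1)n}\left[\gamma-\frac12\log\frac{2\pi n(x-1)^2}{\beta-(x-1)^2}\right]+o\Big(\frac1n\Big).$$
2. *If $r\ge r_*+n^{-1/3+\varepsilon}$, then*
$$c_n=\frac x\beta+\frac{1-2^{r_*-r}}\beta(\mathrm E\lambda_1-\lambda_*)+\frac{\lambda_*-x}{\beta n}\left[\gamma+C_{\rm Ai}-\log\frac{n^{2/3}|\lambda_*-x|}\sigma\right]+o\Big(\frac1n\Big).$$
*Here $\mathrm E\lambda_1-\lambda_*=s\sigma(\mathrm E\mathsf a_1+o(1))n^{-2/3}$.*
3. *If $|r-r_*|<n^{-1/3+\varepsilon}$, then $c_n=x/\beta+O(n^{-1+3\varepsilon})$.*

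*Remark 1.* The quantity $\mathrm E\lambda_1/\beta$ is the performance with unlimited feedback, and Part 2 keeps it exact. In the window of Part 3 we do not identify the terms of order $(\log n)/n$ and $1/n$.

The proof has two halves. The first evaluates the random codebook.

**Theorem 2.** *All three parts of Theorem 1 hold with $c_{n,\rm rand}$ in place of $c_n$.*

The second compares an arbitrary codebook with the random one, for a fixed spectrum that need not be Wishart. Put $e_n=(\log n/n)^{3/2}$.

**Theorem 3.** *For every $\theta>0$ there is a constant $C$ with the following property. Let $\boldsymbol\Lambda$ be diagonal with entries $\lambda_1\ge\dots\ge\lambda_n$ and spread $\rho>0$. Suppose that*
$$\lambda_1-\tfrac1n\operatorname{tr}\boldsymbol\Lambda\ge\theta\rho,\qquad \theta n\le\log M\le n/\theta .$$
*Let $\mathbf U$ be a Haar unitary matrix. Then, for every codebook $\mathcal B$ of size $M$ and every $y$,*
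$$\Pr\Big(\max_{\mathbf v\in\mathcal B}\mathbf v^\dagger\mathbf U\boldsymbol\Lambda\mathbf U^\dagger\mathbf v>y+C\rho e_n\Big)\le\Pr\Big(\max_{\mathbf v\in\mathcal B_{\rm rand}}\mathbf v^\dagger\boldsymbol\Lambda\mathbf v>y\Big)+\frac C{n^2}.$$

Averaging gives a statement valid at all rates, including the critical one.

**Theorem 4.** *We have $0\le s(c_n-c_{n,\rm rand})\le Ce_n$. For each $t>0$, with probability at least $1-C/t$ over $\mathcal B_{\rm rand}$, its performance averaged over $\mathbf H$ is within $te_n$ of $c_n$.*

Since $e_n=o(1/n)$, Theorems 2 and 4 imply Theorem 1.

*Remark 2.* The converse in [1] replaces $1-(1-p)^M$ by $\min(Mp,1)$. This makes $e^\xi$ uniform rather than asymptotically exponential, and puts $1$ in place of $\gamma$. It thus leaves open a design gain worth $(1-\gamma)/\log2\approx0.61$ feedback bits. The true gain tends to zero bits.

The rank one case of Theorem 3 closes the corresponding gap in [4] at linear rates.

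**Corollary 1.** *Let $\mathbf u$ be isotropic in $\mathbb C^n$ and $\theta n\le\log M\le n/\theta$. Then*
$$\inf_{\mathcal B}\mathrm E\min_{\mathbf v\in\mathcal B}\big(1-|\mathbf v^\dagger\mathbf u|^2\big)=M^{-1/(n-1)}\big(1-\gamma/n+O(e_n)\big).$$

### A. Average Performance of Random Codes

We prove Theorem 2. Put $N=n^{\varepsilon/2}$.

#### 1) Rates below the critical rate

Take $z,\alpha,\Delta$ from (2). Then $\alpha$ has sign $s$, $c\le|\alpha|\le C$, and $cn^{-1/3+\varepsilon}\le\Delta\le1-c$.

*A likely event.* Let $\kappa=c_0\Delta^2$ with $c_0$ small. It is likely that $s(z-\lambda)\ge3\kappa$ for every $\lambda$ in the spectrum or in the support of $\mu$. At a soft edge this holds because $s(z-\lambda_*)\ge c\Delta^2$ and $\kappa/\delta\ge cn^{2\varepsilon}$. Otherwise $s=-1$ and $z\le-c$, and it always holds.

On this event $|\Xi|^{1/2}$ is subharmonic in the disc $|\zeta-z|<3\kappa$. Its supremum over $|\zeta-z|\le\kappa$ is at most four times its average over $|\zeta-z|\le2\kappa$. By Proposition 2 that average has expectation at most $C\kappa^{-1/2}$.

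Put $h_0=h(z+in^{-2/3+\varepsilon})$. Proposition 2 gives $\mathrm Eh_0\to0$ and $\|h_0\|_2=O(\log n)$. By Markov's inequality and Cauchy's estimate, we may therefore work on a likely event where also
$$\sup_{|\zeta-z|\le\kappa}|\Xi(\zeta)|\le\frac N\kappa,\qquad |\Xi'(z)|\le\frac N{\kappa^2},\qquad |h_0|\le N,\qquad \|\mathbf A\|\le C.\tag{9}$$
There $h(z)=h_0+O(n^{-\varepsilon/2})$.

*The tail probability.* Let $y=x+t/(n\alpha)$ with $|t|\le4N$, so that $z-y=(z-x)(1-t/n)$. Define
$$\nu_j=\frac{z-y}{z-\lambda_j}-1,\qquad S=\sum_j\nu_jY_j .$$
In $p(y)=\Pr\big(\sum_j\frac{\lambda_j-y}{z-y}Y_j>0\big)$, rescale $Y_j$ by $1+\nu_j>0$. This change of measure gives
$$p(y)=\prod_j(1+\nu_j)\cdot\mathrm E_{\mathbf Y}[e^{-S};S>0].\tag{10}$$
By (3) and (8), the logarithm of the product is $-\log M-t-h_0+o(1)$. By (3) and (9),
$$\sum_j\nu_j=O(N/\kappa),\qquad \sum_j\nu_j^2=\frac{n(1-\Delta)}\Delta+O(N/\kappa^2),\qquad \max_j|\nu_j|=O(1/\kappa).$$
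Put $v_n=n(1-\Delta)/\Delta$. Since $N^2/(\kappa^2v_n)=O(n^{-2\varepsilon})$, Lyapunov's theorem shows that $S/\sqrt{v_n}$ tends to a standard normal. Its density is log-concave, so it converges uniformly. The expectation in (10) is therefore $(1+o(1))/\sqrt{2\pi v_n}$. This holds along every admissible sequence of $(\boldsymbol\lambda,t)$, so uniformly
$$\log(Mp(y))=-t-h_0-\tfrac12\log(2\pi v_n)+o(1).$$

*The mean.* Since $\log(Mp(T))=\xi$ and $p$ is monotone, for $|\xi|\le N$ we get
$$n\alpha(T-x)=-\xi-h_0-\tfrac12\log(2\pi v_n)+o(1).$$
The range $|\xi|>N$ contributes $o(1)$ to the conditional mean, by (6), (7) and the case $\xi=0$. On the likely event, then,
$$X:=n\alpha(f-x)=\gamma-\tfrac12\log(2\pi v_n)-h_0+o(1).$$
The function $X$ is convex in $\boldsymbol\lambda$. For each unit $\mathbf v$, the variable $m\mathbf v^\dagger\mathbf A\mathbf v$ is Gamma with shape $m$. As $n\alpha=m(1-1/x)$, Jensen's inequality gives
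$$\mathrm Ee^X\le M\,\mathrm Ee^{n\alpha(\mathbf v^\dagger\mathbf A\mathbf v-x)}=Mx^me^{-m(x-1)}=1 .$$
Lemma 1 now yields $\mathrm EX=\gamma-\frac12\log(2\pi v_n)+o(1)$. This is Part 1.

#### 2) Rates above the critical rate

Here $r_*$ is bounded, so the edge is soft. Let $\Pi=(\prod_{j\ge2}g_j)^{1/(n-1)}$. For $y>0$, the probability $p(\lambda_1-sy)$ is $(n-1)!$ times the volume of
$$\Big\{(t_j)_{j\ge2}:\ t_j\ge0,\ \sum t_j\le1,\ \sum g_jt_j<y\Big\}.$$
Changing variables to $g_jt_j/y$ gives
$$p(\lambda_1-sy)=\Big(\frac y\Pi\Big)^{n-1}\Pr\Big(\sum_{j\ge2}\frac{|v_j|^2}{g_j}\le\frac1y\Big).\tag{11}$$
In particular $|\lambda_1-T|\ge\Pi V$. Hence $sf\le sf_0$, where $f_0=\lambda_1-s\Pi\,\mathrm EV$.

*Expansion of $f_0$.* Write $\Pi u_M=|\lambda_*-x|e^W$. By (4) and (8),
$$(n-1)W=nG(\lambda_*)(\lambda_1-\lambda_*)-D_n+\log\frac{|\lambda_*-x|}\delta,\qquad (\lambda_*-x)G(\lambda_*)=2^{r_*-r}.$$
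Thus $\|W\|_{1.9}=O(n^{-2/3})$. Since $e^W\le C\|\mathbf A\|$,
$$|e^W-1-W|\le C(1+\|\mathbf A\|)|W|^{5/3}.$$
All moments of $\|\mathbf A\|$ are bounded, so the right side is $O(n^{-10/9})$ in $L^{1.1}$. Together with (6), this gives
$$f_0=x+(1-2^{r_*-r})(\lambda_1-\lambda_*)+\frac{\lambda_*-x}n\Big[\gamma+D_n-\log\frac{|\lambda_*-x|}\delta\Big]+o\Big(\frac1n\Big)\tag{12}$$
in $L^{1.1}$.

*Comparison of $f$ with $f_0$.* Work on the likely event where Proposition 3(2) holds, $\|\mathbf A\|\le C$, and $\big|\Pi u_M-|\lambda_*-x|\big|\le n^{-1/2}$. The random sum in (11) has mean $\frac1n\sum g_j^{-1}$ and variance at most $\frac1{n^2}\sum g_j^{-2}$. If $0<y\le|\lambda_*-x|+2n^{-1/2}$, then
$$1/y\ge|G(\lambda_*)|+cn^{-1/3+\varepsilon}.$$
By Chebyshev's inequality, the last factor in (11) is $1-O(n^{-\varepsilon})$ for these $y$. Hence $T=\lambda_1-s\Pi V+o(1/n)$ when $|\xi|\le N$. The remaining range is negligible by (6) and (7), so $f=f_0+o(1/n)$ on this event.

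Apply Lemma 1 to the convex function
$$X=ns\big(f-x-(1-2^{r_*-r})(\lambda_1-\lambda_*)\big),$$
taking for $X'$ the same expression with $f_0$ in place of $f$. Its hypotheses hold because $X\le X'$ and $\|X'\|_{1.1}=O(\log n)$. Thus $\mathrm Ef=\mathrm Ef_0+o(1/n)$. Part 2 follows from (12) and Proposition 3(1).

#### 3) The critical window

Put $w=n^{-1/3+\varepsilon}$ and $\ell(u)=\lambda_*-b(1+b)2^{r_*}u$. Regard each branch of (8) as giving $r\log2$ in terms of $x$. At $x=1+b$ the branches have the same value, the same first derivative $1/(b(1+b))$, and the same second derivative $1/(b(1+b))^2$. Hence $x_r=\ell(u_M)+O(w^3)$ when $|r-r_*|\le5w$.

By (7), $\mathrm Ef=\mathrm Eq(u_M)+O(1/n)$. Apply Parts 1 and 2 at the rates $r_*-2w$, $r_*+2w$ and $r_*+4w$, rounding $M$ to an integer. The concave function $s(\mathrm Eq-\ell)$ is then $O(w^3)$ at three points whose spacings are comparable to $w$. It is therefore $O(w^3)$ between them. This proves Part 3. ∎

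### B. Uniform Bounds for Arbitrary Codebooks

The Gaussian inequality we need is proved in Appendix C. It makes no assumption on the correlations.

**Lemma 2.** *There are absolute constants $t_0,C$ with the following property. Let $Z_1,\dots,Z_M$ be jointly Gaussian, let $t\ge t_0$, and suppose that $y-\mathrm EZ_k\ge t\sqrt{\operatorname{Var}Z_k}$ for every $k$. Then*
$$\Pr\big(\max_kZ_k\le y\big)\ge\exp\Big(-(1+Ce^{-t^2/4})\sum_k\Pr(Z_k>y)\Big).$$

*Proof of Theorem 3.* Take $s=1$ and normalize so that $\operatorname{tr}\boldsymbol\Lambda=0$ and $\rho=1$. Then $\|\boldsymbol\Lambda\|\le1$ and $\lambda_1\ge\theta$. We may assume that $n$ is large. The probability on the right side of the theorem equals $1-(1-p(y))^M$. If $Mp(y)>n$ the claim is trivial, and if $Mp(y)<n^{-2}$ it follows from the union bound. So assume $n^{-2}\le Mp(y)\le n$.

*Step 1: the tail near $y$.* We claim that for $t\ge0$,
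$$y\ge c,\qquad p(y+t)\le p(y)e^{-cnt},\qquad p(y-t)\le p(y)e^{C_1nt}.\tag{13}$$
The function $\varphi=p^{1/(n-1)}$ is concave on $(-\infty,\lambda_1]$ and vanishes at $\lambda_1$. Our assumptions give $c\le\varphi(y)\le1-c$.

By Grünbaum's inequality, a half-space through the centroid of a convex body contains at least $1/e$ of its volume. Thus $p(0)\ge1/e$ and $y>0$. Concavity gives $\varphi(y)\ge\varphi(0)(1-y/\lambda_1)$, which proves the first claim. Since $\varphi(y-1)=1$, it also gives $\varphi(y+t)\le\varphi(y)(1-ct)^+$, which proves the second.

For the third, let $d=\lambda_1-y$ and $g_j=\lambda_1-\lambda_j\in[0,1]$, so that $\sum g_j\ge\theta n$. Chernoff's bound gives
$$p(y)\le\prod_j\mathrm Ee^{(d-g_j)Y_j/(2d)}=\prod_j\frac2{1+g_j/d}\le2^n(1+1/d)^{-\theta n}.$$
Hence $d\ge c$. Now use $\varphi(y-t)\le\varphi(y)(1+t/d)$.

*Step 2: a small rotation.* Let $K=K_0\log n$, with $K_0$ chosen at the end. Put $\omega=\sqrt K/n$ and $\tau=n\omega^2=K/n$. Let $\boldsymbol\Gamma$ be a Hermitian matrix independent of $\mathbf U$, with density proportional to $e^{-\operatorname{tr}\boldsymbol\Gamma^2/2}$. We use the standard bound
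$$\Pr(\|\boldsymbol\Gamma\|>C\sqrt n+t)\le e^{-t^2/2}.\tag{14}$$
For $\mathcal B=\{\mathbf v_k\}$, set
$$\mathbf u_k=\mathbf U^\dagger\mathbf v_k,\qquad \mathbf w_k=e^{i\omega\boldsymbol\Gamma}\mathbf u_k,\qquad Q_k=\mathbf w_k^\dagger\boldsymbol\Lambda\mathbf w_k .$$
By Haar invariance, the family $(\mathbf w_k)$ has the same law as $(\mathbf u_k)$ and is independent of $\boldsymbol\Gamma$. So it suffices to bound $\max_kQ_k$.

Write $\mathcal D\mathbf X=i(\mathbf X\boldsymbol\Gamma-\boldsymbol\Gamma\mathbf X)$, so that $e^{t\mathcal D}\mathbf X=e^{-it\boldsymbol\Gamma}\mathbf Xe^{it\boldsymbol\Gamma}$. Define the linearized scores
$$Z_k=\mathbf u_k^\dagger\big[(1-\tau)\boldsymbol\Lambda+\omega\mathcal D\boldsymbol\Lambda\big]\mathbf u_k .$$
We claim that for some $\eta=O(\tau^{3/2})$ and all $t\ge0$,
$$\Pr\big(|Z_k-Q_k|>\eta+t\ \big|\ \mathbf w_k\big)\le e^{-K-(C_1+1)nt}.\tag{15}$$
Expressing $Z_k$ through $\mathbf w_k$ gives the identity
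$$Q_k-Z_k=\mathbf w_k^\dagger\Big[\int_0^\omega t\,e^{-t\mathcal D}\mathcal D^2\boldsymbol\Lambda\,dt+\tau e^{-\omega\mathcal D}\boldsymbol\Lambda\Big]\mathbf w_k .\tag{16}$$
The map $e^{-t\mathcal D}$ preserves the operator norm, and $\|\mathcal D\mathbf X\|\le2\|\boldsymbol\Gamma\|\|\mathbf X\|$. Thus $n|Z_k-Q_k|\le K+2K\|\boldsymbol\Gamma\|^2/n$. As $K/n\to0$, (14) and the exponential Markov inequality give
$$\Pr\big(|Z_k-Q_k|>t\ \big|\ \mathbf w_k\big)\le e^{C_2K-2(C_1+1)nt}.\tag{17}$$

Identity (16) also gives
$$Q_k-Z_k=\frac{\omega^2}2\mathbf w_k^\dagger(\mathcal D^2\boldsymbol\Lambda+2n\boldsymbol\Lambda)\mathbf w_k+O\big(\omega^3\|\boldsymbol\Gamma\|^3+\tau\omega\|\boldsymbol\Gamma\|\big).$$
Here $\mathcal D^2\boldsymbol\Lambda=2\boldsymbol\Gamma\boldsymbol\Lambda\boldsymbol\Gamma-\boldsymbol\Lambda\boldsymbol\Gamma^2-\boldsymbol\Gamma^2\boldsymbol\Lambda$ has mean $-2n\boldsymbol\Lambda$. For a fixed unit vector $\mathbf w$, the quantity $\mathbf w^\dagger(\mathcal D^2\boldsymbol\Lambda)\mathbf w$ is a quadratic form in standard Gaussians, of operator norm at most $4$. It depends only on $\boldsymbol\Gamma\mathbf w$ and $\boldsymbol\Gamma\boldsymbol\Lambda\mathbf w$, so its rank is at most $4n$.

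By Bernstein's inequality, for $1\le a\le n$ this form deviates from its mean by more than $C\sqrt{na}$ with probability at most $2e^{-a}$. Take $a=(C_2+3)K$ and note that $\omega^2\sqrt{nK}=\tau^{3/2}$. By (14), the remainder is $O(\tau^{3/2})$ outside an event of probability $e^{-n}$. Hence, for a suitable $\eta=O(\tau^{3/2})$,
$$\Pr\big(|Z_k-Q_k|>\eta\ \big|\ \mathbf w_k\big)\le e^{-(C_2+2)K}.$$
The geometric mean of this bound and (17) proves (15).

*Step 3: one codeword.* Since $Q_k$ is a function of $\mathbf w_k$, (15) gives
$$\Pr(Q_k>y+2\eta,\ Z_k\le y+\eta)\le p(y)e^{-K}.\tag{18}$$
Splitting the range $Q_k\le y$ into intervals of length $1/n$, and using (13) and (15), gives
$$\Pr(Z_k>y+\eta)\le p(y)+\sum_{j\ge0}p\Big(y-\frac{j+1}n\Big)e^{-K-(C_1+1)j}\le p(y)(1+Ce^{-K}).\tag{19}$$
Both errors carry the factor $p(y)$, so they can be summed over an exponentially large codebook.

*Step 4: the whole codebook.* Let $\Omega$ be the event that $\mathbf u_k^\dagger\boldsymbol\Lambda\mathbf u_k\le(1+\tau/2)y$ for all $k$. By (13),
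$$\Pr(\Omega^c)\le Mp(y+\tau y/2)\le ne^{-cK}.$$
Given $\mathbf U$, the $Z_k$ are jointly Gaussian, with standard deviations
$$\omega\|\mathbf u_k\mathbf u_k^\dagger\boldsymbol\Lambda-\boldsymbol\Lambda\mathbf u_k\mathbf u_k^\dagger\|_F\le2\omega.$$
On $\Omega$ their means are at most $y-\tau y/2$. The level $y+\eta$ therefore lies at least $\tau y/(4\omega)\ge c\sqrt K$ standard deviations above every mean. Lemma 2 gives, on $\Omega$,
$$\Pr\big(\max_kZ_k\le y+\eta\mid\mathbf U\big)\ge\exp\Big(-(1+Ce^{-cK})\sum_k\Pr(Z_k>y+\eta\mid\mathbf U)\Big).$$
Average over $\mathbf U$. Jensen's inequality and (19) yield
$$\Pr\big(\max_kZ_k\le y+\eta\big)\ge e^{-(1+Ce^{-cK})Mp(y)}-ne^{-cK}\ge(1-p(y))^M-Cne^{-cK}.$$
Adding (18) over $k$, we obtain
$$\Pr\big(\max_kQ_k>y+2\eta\big)\le1-(1-p(y))^M+Cne^{-cK}.$$
The constant $c$ depends only on $\theta$. Choosing $K_0=3/c$ completes the proof, since then $\eta=O(e_n)$. ∎

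### C. Asymptotic Optimality of the Random Codebooks

Integrating Theorem 3 over $y\in[\lambda_n,\lambda_1]$ gives, for every $\mathcal B$,
$$\mathrm E\max_{\mathbf v\in\mathcal B}\mathbf v^\dagger\mathbf U\boldsymbol\Lambda\mathbf U^\dagger\mathbf v\le\mathrm E\max_{\mathbf v\in\mathcal B_{\rm rand}}\mathbf v^\dagger\boldsymbol\Lambda\mathbf v+C\rho e_n.\tag{20}$$

*Proof of Theorem 4.* By Gaussian concentration, outside an event of probability $Ce^{-cn}$ we have $\|\mathbf A\|\le C$ and the eigenvalues have empirical variance at least $\beta/2$. That variance is at most $|\lambda_1-\bar\lambda|\,|\bar\lambda-\lambda_n|$, where $\bar\lambda$ is their average. So the spectrum of $s\mathbf A$ satisfies the hypothesis of Theorem 3 with a fixed $\theta$.

Since $\mathbf A$ is unitarily invariant, we may apply (20) conditionally on $\boldsymbol\lambda$. On the exceptional event two codebooks differ by at most $\|\mathbf A\|$, which contributes an exponentially small amount. Thus $s(c_n-c_{n,\rm rand})\le Ce_n$.

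The shortfall of any codebook from the optimum is nonnegative. This gives the lower bound, and Markov's inequality gives the last assertion. ∎

*Proof of Corollary 1.* Take $\boldsymbol\Lambda=\operatorname{diag}(1,0,\dots,0)$ in (20). Then $q(u)=1-u$, so the random codebook has mean distortion $\mathrm EV$. Apply (6). ∎

## V. Conclusion

Outside the critical window, we have determined the optimal interference and received power through order $1/n$. At every linear feedback rate, random isotropic codebooks are optimal to within $O((\log n/n)^{3/2})$. The $1/n$ term inside the window and the true order of the gain from codebook design are not determined here.

## Appendix

### A. Proof of Proposition 2

By conjugation we may take $\operatorname{Im}\zeta=\eta>0$.

*Variance.* We use the commutator form of the variance for orthogonal polynomial ensembles; see [13]. The nonzero eigenvalues are determinantal. Their kernel is the projection $P$ onto polynomials of degree less than $\min(n,m)$ in $L^2(\lambda^{|m-n|}e^{-m\lambda}d\lambda)$. If $F$ is multiplication by $1/(\zeta-\lambda)$, then
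$$\mathrm E|\Xi-\mathrm E\Xi|^2=\tfrac12\|[F,P]\|_{HS}^2 .$$
By the Laguerre three-term recurrence, $[\lambda,P]$ has rank two and norm $\sqrt\beta$. So $[F,P]=F[\lambda,P]F$ has rank at most two and norm at most $\sqrt\beta/\eta^2$. Also, $[F,P]=(1-P)FP-PF(1-P)$ has norm at most $1/\eta$. Therefore
$$\mathrm E|\Xi-\mathrm E\Xi|^2\le\min(\eta^{-2},\beta\eta^{-4}).\tag{21}$$

*Mean.* Let $\hat g=\frac1n\operatorname{tr}(\zeta-\mathbf A)^{-1}$ and $g=\mathrm E\hat g$. Gaussian integration by parts in $\mathrm E\operatorname{tr}\mathbf A(\zeta-\mathbf A)^{-1}$ gives the standard loop equation
$$\beta\zeta\,\mathrm E\hat g^2-(\zeta+\beta-1)g+1=0 .$$
If $\tilde G$ is the other root of (1), this reads $(g-G)(g-\tilde G)=-\mathrm E(\hat g-g)^2$. With $\lambda^\pm=(1\pm\sqrt\beta)^2$, put
$$u=n\eta|g-G|,\qquad d=n\eta|G-\tilde G|=\frac{n\eta}{\beta|\zeta|}\big|(\zeta-\lambda^-)(\zeta-\lambda^+)\big|^{1/2}.$$
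By (21), $u|d-u|\le1$. If $d\le2$, this forces $u\le3$.

For fixed $\operatorname{Re}\zeta$, the function $d$ increases with $\eta$, and $u\to0$ as $\eta\to\infty$. While $d>2$, the value $u=d/2$ is impossible. By continuity $u<d/2$ there, and so $u\le2/d$. In all cases,
$$|\mathrm E\Xi|=u/\eta\le\min(3,6/d)/\eta .$$
With (21), this proves $\|\Xi\|_2\le4/\eta$.

For bounded $\operatorname{Re}\zeta$ we have $d\ge cn\eta\min(1,\sqrt\eta)$, so $|\mathrm E\Xi|\le\frac Cn\max(\eta^{-2},\eta^{-5/2})$. Both bounds on $h$ now follow from
$$h(t+i\eta)=\int_\eta^\infty\operatorname{Im}\Xi(t+iy)\,dy .\qquad∎$$

### B. Proof of Proposition 3

Write $\hat h(\zeta)=h(\lambda_*+s\delta\zeta)$ and $\hat\Xi(\zeta)=s\delta\,\Xi(\lambda_*+s\delta\zeta)$. Proposition 2 gives $\|\hat\Xi(t+iR)\|_2\le4/R$ for all real $t$. For fixed $R\ge1$, (5) gives
$$\sum_j\frac1{iR-a_j}=n\delta|G(\lambda_*)|-\sqrt{iR}+o(1)+\hat\Xi(iR).\tag{22}$$
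Taking imaginary parts, we see that $\Sigma_R=\sum_j(R^2+a_j^2)^{-1}$ satisfies
$$\limsup_n\|\Sigma_R\|_2\le CR^{-1/2}.\tag{23}$$
We also use the elementary bound
$$1+a_j^2\le2(1+a_1^2)(1+d_j^2).\tag{24}$$

*Part 1.* Fix $L\ge1$ and $1<p<2$. Define
$$S_n(L)=\tfrac12\sum_{j\ge2}\log(1+L^2/d_j^2),$$
$$I_n(\zeta)=n\big[J(\lambda_*+s\delta\zeta)-J(\lambda_*)-s\delta G(\lambda_*)\operatorname{Re}\zeta\big].$$
Evaluate $\log|\det(\lambda_1+is\delta L-\mathbf A)|$ once from the eigenvalues and once from the definition of $h$. This gives
$$D_n=\log L+S_n(L)-I_n(a_1+iL)-\hat h(a_1+iL).\tag{25}$$
We treat the three random terms in turn.

By (24), the $j$th term of $S_n(L)$ is at most $\Theta/(1+a_j^2)$, where
$$\Theta=C_L(1+a_1^2)(1+|\log d_2|)$$
has bounded moments of all orders. By (23), $S_n(L)$ is bounded in $L^p$. On $\{a_k\le-R\}$, the terms with $j>k$ sum to at most $2\Theta\Sigma_R$. Let $n$, then $k$, then $R$ tend to infinity. Since $\mathsf a_k\to-\infty$, Proposition 1 and (23) show that this tail vanishes in probability. Hence $S_n(L)$ converges in law to the same sum for the Airy process, and the $L^p$ bound gives convergence of the means.

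By (5), $I_n(\zeta)=-\frac23\operatorname{Re}\zeta^{3/2}+O(n^{-1/3}|\zeta|^2)$ when $|\delta\zeta|\le c$. If $|\delta\zeta|>c$ and $\operatorname{Im}\zeta\ge1$, then $|I_n(\zeta)|\le Cn(\log n+\delta|\zeta|)\le C|\zeta|^2$. So $I_n(a_1+iL)$ has bounded moments, and its mean tends to $-\frac23\mathrm E\operatorname{Re}(\mathsf a_1+iL)^{3/2}$.

Proposition 2 gives $|\mathrm E\hat h(iL)|\le CL^{-3/2}$ and $\|\hat h(iL)\|_2=O(\log n)$. By the inequalities of Minkowski and Hölder,
$$\|\hat h(a_1+iL)-\hat h(iL)\|_p\le\int\|\hat\Xi(t+iL)\|_2\,\Pr(|a_1|\ge|t|)^{1/p-1/2}\,dt\le\frac CL .$$

Taking $L=1$ in (25) now gives $\|D_n\|_p=O(\log n)$. Let $C_{\rm Ai}(L)$ be the expectation in the definition of $C_{\rm Ai}$. We have shown that it is finite and that
$$\limsup_n|\mathrm ED_n-C_{\rm Ai}(L)|\le C/L .$$
So $C_{\rm Ai}(L)$ is Cauchy as $L\to\infty$, and $\mathrm ED_n$ converges to its limit.

*Part 2.* Let $\Theta'=2(1+a_1^2)(1+d_2^{-2})$. By (24), for $j\ge2$ both $d_j^{-2}$ and
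$$\Big|\frac1{d_j}-\frac1{i-a_j}\Big|=\frac{|i-a_1|}{d_j\,|i-a_j|}$$
are at most $\Theta'/(1+a_j^2)$. With (22), this gives
$$\sum_{j\ge2}d_j^{-2}\le\Theta'\Sigma_1,\qquad \Big|\sum_{j\ge2}d_j^{-1}-n\delta|G(\lambda_*)|\Big|\le C+|\hat\Xi(i)|+\Theta'\Sigma_1 .$$
By Markov's inequality and the tail bounds on $a_1$ and $\log d_2$, it is likely that both right sides are at most $n^{\varepsilon/4}$. Since $g_j=\delta d_j$ and $n\delta=\sigma n^{1/3}$, the claim follows. ∎

### C. Proof of Lemma 2

The argument follows the pattern of Šidák's induction and of the reduction to an extremal case in [14]. Let $g$ be a standard normal variable, with density $\phi$ and distribution function $\Phi$. For $t>0$ put $\psi(t)=\inf_a\mathrm E[e^{ag};g\le t]$.

*One dimension.* We first show that every log-concave $F\ge0$ satisfies
$$\mathrm E[F(g);g\le t]\ge\psi(t)\inf_a\mathrm E[F(g)e^{ag}].\tag{26}$$
If the left side vanishes, so does the infimum, on letting $a\to-\infty$. Otherwise choose $F_0(y)=Be^{a_0y}$ so that $F\phi$ and $F_0\phi$ have the same mass and first moment on $(-\infty,t]$. This is possible because the mean of the tilted truncated Gaussian ranges over $(-\infty,t)$. It suffices to prove
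$$\mathrm E[F(g)e^{-a_0g}]\le B,\tag{27}$$
since the left side of (26) equals $B\,\mathrm E[e^{a_0g};g\le t]\ge B\psi(t)$.

If $F=F_0$ almost everywhere on $(-\infty,t]$, log-concavity gives $F\le F_0$ everywhere, and (27) follows. Otherwise the interval $\{F>F_0\}$ meets $(-\infty,t)$ in positive length. Its endpoints satisfy $-\infty<y_1<y_2<t$, because a nonzero function with only one sign change cannot be orthogonal to all affine functions. In particular $F\le F_0$ on $(t,\infty)$.

Let $\ell$ be the affine function that agrees with $e^{-a_0y}$ at $y_1$ and $y_2$. Convexity gives $(F-F_0)(e^{-a_0y}-\ell)\le0$. Hence
$$\mathrm E[(F-F_0)(g)\,e^{-a_0g};g\le t]\le\mathrm E[(F-F_0)(g)\,\ell(g);g\le t]=0 .$$
The range $g>t$ also contributes a nonpositive amount. This proves (27).

*Induction.* For a standard Gaussian vector $\mathbf g$ and a convex set $\mathcal K$, put
$$\Psi(\mathcal K)=\inf_{\mathbf a}\mathrm E[e^{\langle\mathbf a,\mathbf g\rangle};\mathbf g\in\mathcal K].$$
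For each $\mathbf a$, Prékopa's theorem [11] shows that $F(y)=\mathrm E[e^{\langle\mathbf a,\mathbf g\rangle}1_{\mathcal K}(\mathbf g)\mid g_1=y]$ is log-concave. So (26) gives
$$\Psi(\mathcal K\cap\{g_1\le t\})\ge\psi(t)\Psi(\mathcal K).$$
By rotation, the same holds in every direction. The whole space has $\Psi=1$, and $\Pr(\mathbf g\in\mathcal K)\ge\Psi(\mathcal K)$. Discard any $Z_k$ of zero variance, and put $t_k=(y-\mathrm EZ_k)/\sqrt{\operatorname{Var}Z_k}$. Adding one half-space at a time gives
$$\Pr\big(\max_kZ_k\le y\big)\ge\prod_k\psi(t_k).$$

*The size of $\psi$.* Let $t\ge1$. We have $e^{ag}\ge1+ag+\frac12((ag)^+)^2$ and $\mathrm E[g;g\le t]=-\phi(t)$. Thus
$$\psi(t)\ge\inf_a\big(\Phi(t)-a\phi(t)+ca^2\big)\ge\Phi(t)-C\phi(t)^2 .$$
Since $\phi(t)^2\le Ce^{-t^2/4}(1-\Phi(t))$, for large $t$ we get
$$-\log\psi(t)\le(1+Ce^{-t^2/4})(1-\Phi(t)).$$
Applying this to each $t_k$ proves the lemma. ∎
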